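\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bb}{\mathsf b}
\begin{document}

\title{\textbf{Rigid Order--Disorder Interfaces: Continuous Symmetry and the
Optimal Height of the Box}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shlosman and Vignaud proved that the order--disorder interface of a $q$-state
clock model is rigid, at all temperatures, in an $N\times N\times L$ box with
$L\le\exp(N^{2/3})$. We prove rigidity for $L\le q^{(1/6-\varepsilon)N^2}$ and
large $q$, and show that $1/6$ is the best constant.

The theorem holds, with the corresponding sharp constant, for a class of
narrow-well interactions in every dimension $d\ge3$, including the
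$O(n)$-invariant non-linear sigma-models. For these models we also construct
non-translation-invariant Gibbs states with a rigid interface at the transition
temperature. This proves a conjecture of Shlosman and Vignaud.
\end{abstract}

\section{Introduction}

Dobrushin \cite{D} showed that two phases of the low-temperature 3D Ising model
can meet along a surface which stays flat in the thermodynamic limit. The result
has been extended to many discrete systems \cite{HKZ,GG,CK}, among them the
large-$q$ Potts model at its order--disorder transition \cite{MMRS}. Recent work
describes the extrema of Potts interfaces \cite{CL} and gives Ising Dobrushin
states at all subcritical temperatures when $d\ge4$ \cite{JL}.

A continuous symmetry allows one magnetized phase to turn gradually into
another, and in the $XY$ model the surface tension between such phases vanishes
\cite{FP}. A better candidate for rigidity is the interface between an ordered
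and a disordered phase. Van Enter and Shlosman \cite{ES1,ES2}, building on
\cite{KS}, proved that such phases coexist at a temperature $T_c$ in the
non-linear sigma-model
\begin{equation}\label{sigma}
\mathcal H(\sigma)=-\sum_{i\sim j}\Big(\frac{1+\sigma_i\cdot\sigma_j}{2}\Big)^p,
\qquad \sigma_i\in\mathbb S^{n-1},
\end{equation}
when $p$ is large; see also \cite{BK}. The ordered phase is expected to be
massless, which puts it beyond the usual cluster expansions.

Shlosman and Vignaud \cite{SV} conjectured that for $d=3$, $n=2$ this model has
non-translation-invariant Gibbs states at $T_c$, with a rigid interface between
order and disorder. They introduced a method based on reflection positivity in
vertical planes, and applied it to the discrete approximation
\begin{equation}\label{clock}
\mathcal H(\sigma)=-\sum_{i\sim j}\mathbb I_{|\sigma_i-\sigma_j|\le1},
\qquad \sigma_i\in\Z_q .
\end{equation}
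Their main theorem gives rigidity for \eqref{clock} in a box of width $N$ and
height $L\le\exp(N^{2/3})$. For continuous spins they announced a result in a
slab, with a well whose width tends to zero as $L\to\infty$. We know of no later
improvement of either statement.

\textbf{Our results} are the following. Theorem \ref{main} extends the rigidity
theorem to continuous spins, with a fixed interaction, and to all $d\ge3$. It
also finds the height at which the theorem stops being true. In three dimensions
this is $L=q^{(1/6+o(1))N^2}$, where $o(1)$ refers to $q\to\infty$. (For models
covered by Pirogov--Sinai theory, crossover lengths exponential in the
cross-section were found by Borgs and Imbrie \cite{BI}.) Theorem \ref{dob}
proves the conjecture, for all $d\ge3$ and $n\ge2$.

From \cite{SV} we take the restricted reflection positivity, the extension of
defects up to pure cubes, the counting of disordered bonds, the idea of
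rotating and reversing slabs, and the use of horizontal averaging to remove an
entropy factor. The division of bonds into three classes is as in
\cite{ES2,BK}. Three steps are new.

\begin{enumerate}
\item A second chessboard estimate, applied inside the reflected event, makes
the spins at the ends of a defect almost periodic. Slabs of continuous spins can
then be glued in any order, with an error independent of their thickness.
\item We confine the interface to a window of polynomial height by conditioning
on an event which is a product over columns. The chessboard estimate survives
this conditioning, and loses only a factor of about $L^{1/N^{d-1}}$ per column.
\item To keep the interface away from the boundary, we let the temperature vary
slowly with the height. The gradient disappears in the limit. A related device,
a slab with a vanishing field, is used for the Ising model in \cite{JL}.
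\end{enumerate}

Section 2 states the results and the column estimates on which they rest.
Section 3 proves these estimates, up to a combinatorial lemma which is the
subject of Section 4. Sections 5 and 6 prove Theorems \ref{main} and \ref{dob}.

\section{The Main Results}

Fix $d\ge3$ and put
\[
m=2^{d-1},\qquad \kappa=\frac{d-1}{dm}.
\]
Thus $\kappa=1/6$ for $d=3$, and $d\kappa\le1/2$ always.

Let $S$ be a compact metric space on which a compact group acts continuously and
transitively. We call the elements of the group rotations, and denote by $\nu$
the invariant probability measure on $S$. Let $U:S\times S\to[0,1]$ be
continuous, symmetric and rotation invariant, with $U(s,s)=1$. The Hamiltonian is
$\mathcal H=-\sum_{i\sim j}U(\sigma_i,\sigma_j)$ and the a priori measure is
$\nu$. Define a pseudometric and its balls by
\[
\varrho(s,s')=\sup_{s''}|U(s,s'')-U(s',s'')|,\qquad
\bb(s)=\{s':\varrho(s,s')\le\delta\}.
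\]

\begin{definition}[Narrow wells]
$U$ is a \emph{$(\delta,q)$-well} if the following hold.
\begin{itemize}
\item[(W1)] $\nu\{s':U(s,s')>\delta\}\le q^{-1+\delta}$.
\item[(W2)] $\nu(\bb(s))\ge q^{-1-\delta}$.
\item[(W3)] If $0<\eta<1$ and a configuration $\sigma$ on $\{0,1\}^{d-1}$ has
$U\ge1-\eta$ on all bonds, then some $s\in S$ satisfies
$U(s,\sigma_i)\ge1-d^2\eta$ for all $i$.
\end{itemize}
\end{definition}

Fix any small $\delta$. For $d=3$ and large $q$, the interaction \eqref{clock}
is a $(\delta,q)$-well: in (W3) the four spins lie among three consecutive
values, and $s$ is the middle one. For every $d$ and $n\ge2$, and large integer
$p$, the interaction \eqref{sigma} is a $(\delta,q)$-well with $q=p^{(n-1)/2}$.
Indeed, it is a positive definite kernel, so $\sqrt{1-U}$ is a pseudometric,
which gives (W3), and $\varrho\le\sqrt{2(1-U)}$. Then (W1) and (W2) follow from
$1-p\vartheta^2/4\le U\le e^{-p\vartheta^2/4}$, where $\vartheta$ is the angle
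between the spins. The Potts model and the liquid crystal model
$U=(s\cdot s')^{2p}$ are covered in the same way.

\begin{definition}[Bonds and cubes]
A bond is \emph{ordered} if $U>\delta$ on it, and \emph{disordered} otherwise. A
unit cube, or a face of one, is ordered (disordered) if all its bonds are. A
cube which is neither is \emph{frustrated}.
\end{definition}

Let $N$ be even, $\T=(\Z/N\Z)^{d-1}$ and $A=N^{d-1}$. The box is
$\T\times\{0,\dots,L+1\}$, $L\ge1$. On the plane $L+1$ all spins equal a fixed
value $s^o$. On the plane $0$ we allow either of two boundary conditions.
\begin{itemize}
\item \emph{Free}: the bonds touching this plane carry no interaction and are
declared disordered.
\item \emph{Strongly disordered}: the spins are fixed and $2$-periodic, and no
two of the $m$ values can be joined in $S$ by at most $m+1$ steps with
$U>\delta$. The boundary condition of \cite{SV} is of this kind.
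\end{itemize}
The Gibbs measure at inverse temperature $\beta$ is $\mu$, and its partition
function is $Z$.

Cubes, plaquettes (faces of dimension $d-1$) and the $A$ vertical columns of
cubes are regarded as closed sets; connectedness refers to their unions. The
cube $(c,z)$ lies in the column $c$ and in the \emph{layer} $z$, between the
planes $z$ and $z+1$. We add virtual cubes, disordered for $z<0$ and ordered for
$z>L$. Put $\varphi(c,z)=0$ if the cube is disordered and $\varphi(c,z)=1$
otherwise.

\begin{definition}[Interface]
Let $\Sigma$ be the set of plaquettes across which $\varphi$ changes. The
\emph{interface} $B$ is the union of those components of $\Sigma$ which have a
horizontal plaquette in every column. A column $c$ is \emph{regular} if
$c\cap B$ is a single horizontal plaquette, and $h(c)$ is then the height of that
plaquette. Otherwise $h(c)=\infty$. The \emph{rigidity set} $R$ is a largest
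connected set of regular columns.
\end{definition}

Each plaquette of $\Sigma$ separates a disordered cube from a frustrated one,
and $h$ is constant on $R$. The interface of \cite{SV} consists of connected
subsets of $\Sigma$ which separate the top from the bottom. It is therefore
contained in $B$ and agrees with $B$ in the regular columns. So the first two
parts of the next theorem apply to it as well.

\begin{theorem}\label{main}
Let $0<\varepsilon\le\kappa/10$. For every sufficiently small $\delta$ there are
$\zeta>0$, $q_0$ and $N_0$, depending only on $d,\varepsilon,\delta$, with the
following property. Let $U$ be a $(\delta,q)$-well with $q\ge q_0$, let
$N\ge N_0$ be even, and put $a=q^{-\zeta}$.
\begin{itemize}
\item \textbf{Rigidity.} If $L\le q^{(\kappa-\varepsilon)A}$, then for every
$\beta\ge0$
\[
\mu\{|R|>(1-a)A\}\ge1-a/N .
\]
\item \textbf{Long-range order.} For the same $L$ and $\beta$, and any columns
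$c,c'$,
\[
\mu\{h(c)=h(c')<\infty\}\ge1-a .
\]
\item \textbf{Sharpness.} If $L\ge q^{(\kappa+\varepsilon)A}$ and
$\beta=\frac{1-\varepsilon}{d}\log q$, then with probability at least $1-a/N$
no column is regular. The interface of \cite{SV} then has no regular point
either.
\end{itemize}
\end{theorem}

A lower bound on $N$ is also used in the proofs of \cite{SV}. In the next
theorem $\langle U\rangle$ is the mean of $U$ on a bond, averaged over the $d$
directions.

\begin{theorem}[Dobrushin states]\label{dob}
For every sufficiently small $\delta$ there are $\zeta>0$ and $q_0$ such that
the following holds for every $(\delta,q)$-well with $q\ge q_0$, where
$a=q^{-\zeta}$. There is a unique $\beta_c$ at which translation-invariant Gibbs
states with $\langle U\rangle<1/4$ and with $\langle U\rangle>3/4$ coexist. At
$\beta_c$ there is a Gibbs state on $\Z^d$, invariant under horizontal
translations, in which:
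\begin{enumerate}
\item each cube of a layer $z\ge1$ is ordered, and each cube of a layer
$z\le-1$ is disordered, with probability at least $1-a$;
\item almost surely $\Sigma$ has exactly one infinite component $B$;
\item each column is regular for $B$, with height $0$, with probability at least
$1-a$, and meets $B$ at distance at least $r\ge1$ from the plane $0$ with
probability at most $a^r$.
\end{enumerate}
The vertical translates of this state are mutually singular.
\end{theorem}

For \eqref{sigma}, $\beta_c$ is the transition point of \cite{ES1,ES2}. As in
those papers, order is a property of bonds; we make no claim about the
magnetization.

The proofs rest on estimates for a single column. The reflections in vertical
hyperplanes of sites preserve $\mu$ and act transitively on the columns. If an
event $F$ depends on the spins of one column, let $F^\T$ be the intersection of
its $A$ images, and put $\|F\|=\mu(F^\T)^{1/A}$.

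\begin{definition}[Runs]
A \emph{run} is a maximal sequence of consecutive frustrated cubes in a column.
Its \emph{neighbours} are the cubes just below and just above it. It is
\emph{mixed} if one neighbour is ordered and the other disordered, and
\emph{rising} if, in addition, the ordered one is above. A mixed run of one cube
is \emph{flat}. A run is \emph{costly} if both neighbours are disordered, or if
one of its cubes has a disordered vertical plaquette.
\end{definition}

\begin{theorem}[Column estimates]\label{col}
With $\varepsilon,\delta,q,N$ as in Theorem \ref{main}, the following hold for
all $L$ and $\beta$. Cubes of the column are named by their layers.
\begin{itemize}
\item[(a)] If $F$ says that $k$ given cubes are frustrated, then
$\|F\|\le q^{1-k/(4dm)}$.
\item[(b)] If $F$ says that the cube $j$ lies in a costly run, then
$\|F\|\le q^{-\alpha+\varepsilon/10}$ with $\alpha=\kappa/2$. If $j\ge N$, one
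can take $\alpha=\kappa$.
\item[(c)] If $F$ says that the cubes $j<j'$ lie in distinct mixed runs, the
same bound holds with $\alpha=\kappa$. If $F$ says that they lie in distinct
rising runs, and $j\ge N$, one can take $\alpha=2\kappa$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{col}}

\subsection{Settings for reflection positivity}

The interaction is between nearest neighbours, so $\mu$ is reflection positive
for the reflections above. The chessboard estimate \cite{FILS,B} says that for
events $F_c$ attached to distinct columns,
\begin{equation}\label{chess}
\mu\Big(\bigcap_cF_c\Big)\le\prod_c\|F_c\| .
\end{equation}
It implies $\|F\cup F'\|\le\|F\|+\|F'\|$.

We write $C$ for constants depending only on $d$, and put
\[
\beta_0=\tfrac1d\log q,\qquad \lambda=\max(\beta,\beta_0).
\]
We first choose $\eta>0$ small in terms of $d$ and $\varepsilon$, then $\delta$
small in terms of $\eta$, and finally $N_0$ and $q_0$ large.

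\subsection{Defining defects}

An ordered bond is \emph{strong} if $U\ge1-\eta$ on it, and \emph{weak}
otherwise. A cube is \emph{clean} if it is disordered or all its bonds are
strong.

Fix a column and a non-empty set $J\subset\{0,\dots,L\}$. For $j\in J$, let
$j^-$ be the last clean cube in $[0,j)$, or $0$ if there is none. Let $j^+$ be
the first clean cube in $(j,L]$, or $L$ if there is none. Consider the set of
planes $\bigcup_{j\in J}(j^-,j^+]$, and let $n$ be their number. The maximal
intervals $[z_1,z_2]$ of this set are the \emph{defects}. The cubes of such a
defect are $z_1-1,\dots,z_2$, and its \emph{ends} are the planes $z_1-1$ and
$z_2+1$.

As ends, the plane $0$ is called disordered and the plane $L+1$ ordered. Any
other end is \emph{interior}. It is a face of a clean cube of the defect and has
the type of that cube. A defect with two interior ends has at least two planes.
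A run which shares a cube with a defect is contained in it.

The \emph{pattern} $\pi$ records the defects and the class (strong, weak or
disordered) of each bond in their cubes. We identify it with the corresponding
event. Every defect contains one of the planes $\max(j,1)$, $j\in J$, so at most
$C^n$ patterns have $n$ planes.

Call a site of a defect \emph{solid} if its ordered component, within the cubes
of the defect, contains a horizontal bond or a vertex of an end. The other
components are vertical paths or points. Summing over all defects, let
\begin{itemize}
\item $v$ be the number of pairs (site, vertical bond at that site) in which
the site is solid or lies on the end $L+1$, and the bond is disordered or
touches the plane $0$;
\item $u$ be the number of pairs (solid site, disordered horizontal bond at that
site);
\item $g$ be the number of ordered bonds between non-solid sites of the defects;
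\item $k_0$ be the number of ordered bonds touching the end $0$, if $0$ is an
end, and $k_0=0$ otherwise.
\end{itemize}
Give a vertical bond the weight $1/m$ and a horizontal bond the weight $2/m$.
The number of its reflected images is $A$ times its weight. Among the bonds
which touch the planes of the defects, let $e$ be the total weight of the
ordered ones and $w$ that of the weak ones. Put
\[
\rho=\frac{\#\{\text{solid sites}\}+g}{m}\le n,\qquad
\Phi=\frac{v}{2m}+\frac um+\frac{(d-1)g}{m}-\frac{k_0}{m}+\eta w .
\]
We call $\Phi$ the \emph{cost}. Divide the weight of each bond equally between
its endpoints. A solid site then receives $d/m$, and an ordered end receives
$1/2$. Hence, if $o$ is the number of ordered ends,
\begin{equation}\label{count}
e-\eta w=d\rho-\Phi+o/2 .
\end{equation}

Now consider $\pi^\T$, with arbitrary spins on the end planes. A component of
ordered bonds in the reflected defects is attached to an end, or contains a
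horizontal line of $N$ sites, or is a copy of a non-solid component. So there is
a spanning forest, with the ends wired, which has at least $\rho A-nA/N$ bonds.
Integrate along it using (W1). The integral, over the spins of the defects and
subject to $\pi^\T$, of the Boltzmann factor of the bonds touching them is at
most
\begin{equation}\label{upper}
\exp\big(A[\beta(e-\eta w)-d\beta_0\rho+C\delta\lambda n]\big).
\end{equation}

\subsection{Fixing the boundary conditions for defects}

Choose a maximal set of points of $S$ at mutual $\varrho$-distances greater than
$2\delta$. Partition $S$ into measurable \emph{cells}, each lying within
$2\delta$ of its own point of this set. The balls $\bb$ around these points are
disjoint, so there are at most $q^{1+\delta}$ cells. If a strong bond joins two
cells with centres $s$ and $s'$, then $U(s,\cdot)\ge1-\eta-5\delta>\delta$ on
$\bb(s')$. By (W1) and (W2), a given cell can be joined in this way to at most
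$q^{2\delta}$ cells.

\begin{lemma}\label{period}
There is a $2$-periodic assignment $\tau$ of cells to the sites of the interior
ordered end planes such that
\[
\mu(\pi^\T)\le q^{3\delta nA}\,\mu(\pi^\T\cap\{\sigma\in\tau\}).
\]
\end{lemma}

\begin{proof}
There are at most $n$ such planes, and on $\pi^\T$ all their bonds are strong.
Exploring each along a spanning tree, we find at most
$(q^{1+\delta+2\delta A})^n\le q^{3\delta nA}$ possible assignments $\tau'$. The
event $\pi^\T\cap\{\sigma\in\tau'\}$ is an intersection of $A$ column events.
Reflecting any one of them gives $\pi^\T\cap\{\sigma\in\tau\}$ with a
$2$-periodic $\tau$. By \eqref{chess}, the largest probability is attained at a
$2$-periodic assignment.
\end{proof}

We may assume that this probability is positive. Then (W3) gives each interior
ordered end a \emph{cap} $s$, such that $U\ge1-C\eta$ between any spin in
$\bb(s)$ and any spin allowed by $\tau$ on that end. The cap of the plane $L+1$
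is $s^o$.

\subsection{Gluing process}

Remove the planes of the defects from the box. What remains is the \emph{base},
which contains the plane $0$, the \emph{roof}, which contains the plane $L+1$,
and some \emph{slabs} between them.

An \emph{arrangement} stacks the slabs between the base and the roof, in any
order and either way up. It also declares each junction between successive
pieces \emph{welded} or \emph{open}. A junction may be welded only if two
ordered ends face each other there, and at least one junction must be open. An
ordered end at an open junction is \emph{exposed}. If there are $x$ exposed ends
and $y$ welds, then $o=x+2y$.

\begin{lemma}\label{glue}
Suppose that $L\in J$. For every pattern and every arrangement,
\[
\|\pi\|\le\exp\big(-\lambda[\Phi-x/2-C\delta n-C\eta|J|]\big).
\]
\end{lemma}

\begin{proof}
Let $Z_0$ be the product of the partition functions of the pieces, each computed
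with its own bonds and with the constraint $\tau$. By Lemma \ref{period},
$Z\mu(\pi^\T)$ is at most $Z_0$ times \eqref{upper}, with a larger $C$.

To bound $Z$ from below, stack the pieces according to the arrangement. Rotate
the slabs so that the two caps at each weld coincide. This is possible: work
upwards from the base and downwards from the roof, towards an open junction.
Shifting, reversing and rotating slabs does not change $Z_0$.

We still have to insert $n$ planes. At each weld between two interior ends,
insert one plane with spins in $\bb(s)$, where $s$ is the common cap. If
$\beta\ge\beta_0$, put all the remaining planes directly under the plane $L+1$,
with spins in $\bb(s^o)$. This is allowed because the roof consists of that plane
alone. If $\beta<\beta_0$, put them at an open junction, with unrestricted spins.

Let $n'$ be the number of inserted planes with restricted spins, and put
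$e'=dn'+y$. The construction creates $e'A$ bonds with $U\ge1-2\delta$, except
that at most $2|J|A$ of them only have $U\ge1-C\eta$. On all other new bonds we
use $U\ge0$. By (W2),
\[
Z\ge Z_0\exp\big(A[\beta e'-d\beta_0n'-C\delta\lambda n-C\eta\lambda|J|]\big).
\]
It remains to bound $\Delta=\beta(e-\eta w-e')-d\beta_0(\rho-n')$. By
\eqref{count},
\begin{align}
\Delta&=d(\beta-\beta_0)(\rho-n')-\beta(\Phi-x/2)\label{low}\\
&=(\beta-\beta_0)(e-\eta w-e')-\beta_0(\Phi-x/2).\label{high}
\end{align}
If $\beta\ge\beta_0$, then $n'=n\ge\rho$, and we use \eqref{low}.

If $\beta<\beta_0$, we use \eqref{high} and need $e-\eta w\ge e'$. The clean
cube at an interior ordered end contributes strong bonds of weight $d$ to $e$,
and different ends contribute different bonds. A weld between two interior ends
contributes $d+1\le2d$ to $e'$. A weld between an interior end and the plane
$L+1$ contributes $1\le d$. The inequality follows.
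\end{proof}

The \emph{standard arrangement} is the following. First come the slabs with two
disordered ends. Next come the slabs with unlike ends, oriented alternately, the
first having its disordered end down. Last come the slabs with two ordered ends.
The junction at the base is open, and all other junctions are welded when
possible. Then $x\le3$. If the end of the base is disordered, then $x\le2$. If
also the end of the roof is ordered, then $x\le1$.

\subsection{Estimating defects}

For a run $r$ contained in a defect, let $\Phi(r)$ be the part of
$\frac v{2m}+\frac um+\frac{(d-1)g}m$ which comes from sites on the planes of
$r$ and from bonds between them. Different runs occupy disjoint sets of planes.
The following lemma is proved in Section 4.

\begin{lemma}\label{comb}\mbox{}
\begin{itemize}
\item[(i)] A run of $k$ cubes has $\Phi(r)\ge k/(2m)$.
\item[(ii)] A mixed run contributes at least $m$ to $v$. If it is not flat, then
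$\Phi(r)\ge\frac12+\frac1{2m}$.
\item[(iii)] A costly run with $l$ ordered neighbours has
$\Phi(r)\ge d\kappa+l/2$.
\item[(iv)] If $k_0\ge2$, then $u\ge(d-1)k_0$.
\end{itemize}
\end{lemma}

Let $f$ be the number of cubes in the defects which are not clean. Each is
frustrated or contains a weak bond. By (i) and the definition of the defects,
\begin{equation}\label{linear}
\Phi\ge\eta f/m-1,\qquad n\le f+2|J| .
\end{equation}

\begin{lemma}\label{sum}
Let $L\in J$. Suppose that the pattern of every configuration in $F$ has an
arrangement with $x\le3$ and $\Phi-x/2\ge\gamma$. Then
\[
\|F\|\le\exp\big(-\lambda[(1-\eta)\gamma-C\eta|J|]\big).
\]
\end{lemma}

\begin{proof}
Combine the hypothesis and \eqref{linear} with weights $1-\eta$ and $\eta$. This
gives $\Phi-x/2\ge(1-\eta)\gamma+\eta^2n/m-C\eta|J|$. Apply Lemma \ref{glue} and
sum over the patterns. For small $\delta$ and large $q$ we have
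$\sum_{n\ge1}C^ne^{-\lambda(\eta^2/m-C\delta)n}\le1$.
\end{proof}

We now prove Theorem \ref{col}. Since $e^{-\lambda}\le q^{-1/d}$, for (b) and
(c) it is enough to apply Lemma \ref{sum} with $|J|\le4$ and $\gamma=d\alpha$.

\medskip\noindent\emph{Part (a).} Let $J$ consist of the $k$ cubes and $L$, and
use the standard arrangement. By (i) we can take $\gamma=k/(2m)-5/2$. For small
$\eta$ we get $\|F\|\le e^{-\lambda(k/(4m)-3)}$. Together with $\|F\|\le1$, this
gives (a).

\medskip\noindent\emph{Part (b).} Take $J=\{j,L\}$. There are one or two
defects. Keep the pieces in their original order and orientation. Leave open the
junction which replaces the defect containing the cube $j$, and weld the other
one if possible.

Consider an exposed end. Either it belongs to the defect of the costly run, on a
side where that run has an ordered neighbour, or another mixed run in its defect
separates it from a disordered cube. These mixed runs are distinct. By (ii) and
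(iii),
\[
\Phi-x/2\ge d\kappa-k_0/m .
\]
This settles the case $k_0=0$. Suppose that $k_0>0$. Then none of the cubes
$0,\dots,j$ is clean, so for $j\ge N$ we get $\Phi-x/2\ge1$ from \eqref{linear}.
For general $j$ and $k_0=1$, use $d\kappa-1/m\ge d\kappa/2$. For $k_0\ge2$, note
that the defect of $j$ has the end $0$. Every exposed end therefore belongs to a
defect with unlike ends, which contains a mixed run. By (ii) and (iv),
$\Phi-x/2\ge(u-k_0)/m\ge2(d-2)/m\ge d\kappa$.

\medskip\noindent\emph{Part (c).} Take $J=\{0,j,j',L\}$ and the standard
arrangement, so that $x\le1$. Let $t\ge2$ be the number of mixed runs in the
defects. The type of the non-frustrated cubes changes exactly at the mixed runs,
so $t\equiv o\equiv x\pmod2$. By (ii) and (iv),
\[
\Phi-x/2\ge\frac{t-x}{2}+\frac{u-k_0}{m}\ge1-\frac1m\ge d\kappa .
\]
If both runs are rising, take $J=\{j,j',L\}$. The end of the base is still
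disordered. So the same computation gives $\Phi-x/2\ge1\ge2d\kappa$ when
$k_0=0$. When $k_0>0$ and $j\ge N$, use \eqref{linear} as in (b). \qed

\section{Combinatorial estimates: Proof of Lemma \ref{comb}}

We use the fact that a proper non-empty set of vertices of $\{0,1\}^{d-1}$ has
at least $d-1$ boundary bonds.

\medskip\noindent\emph{Part (i).} A frustrated cube has a vertex at which an
ordered and a disordered bond of the cube meet. If this vertex is solid or lies
on the plane $L+1$, the disordered bond is counted in $v$ or $u$. If it lies on
the plane $0$, the ordered bond is counted in $v$. Otherwise the ordered bond is
counted in $g$. A vertical bond lies in one cube of the column and a horizontal
bond in two, so each cube receives at least $1/(2m)$.

\medskip\noindent\emph{Part (ii).} Follow each of the $m$ vertical lines from
the ordered neighbour, up to the first bond which is disordered or touches the
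plane $0$. This produces $m$ pairs counted in $v$.

Since $2m\Phi(r)$ is an integer, it remains to consider $\Phi(r)=1/2$. Then the
run contributes nothing else. The absence of other pairs in $v$ means that the
solid sites are exactly those just visited. The absence of pairs in $u$ means
that they fill whole planes, all of whose bonds are ordered. The absence of
bonds in $g$ means that the other sites have no ordered bond. Thus only one cube
is frustrated.

\medskip\noindent\emph{Part (iii).} Consider a plane which contains a solid
site. If it is not entirely solid, it contributes at least $d-1$ to $u$. If it
is entirely solid and has a disordered face of dimension $d-2$, it contributes
at least $(d-2)2^{d-2}\ge d-1$. Either contribution costs at least $d\kappa$,
and so does a bond counted in $g$.

Suppose first that both neighbours are disordered. The run contains an ordered
bond. So one of these contributions occurs, or some plane is entirely solid. In
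the latter case each vertical line gives two pairs in $v$, and
$\Phi(r)\ge1\ge d\kappa$.

Now let a cube $Q$ of the run have a disordered vertical plaquette $P$. Both
planes of $Q$ have a disordered face of dimension $d-2$, and $Q$ contains an
ordered bond. So $u$ and $g$ contribute at least $d\kappa$. Together with (ii),
this settles $l=1$.

Let $l=2$, and let $k$ be the number of vertical lines which are ordered
throughout the run. Each other line gives two pairs in $v$, at a total cost of
$1-k/m$. If $k=0$ we are done. Otherwise both planes of $Q$ contain solid sites.
The lower one contributes $d-1$ to $u$, and we claim that the upper one
contributes $k$. Indeed, each ordered line meets it in a solid site $i\notin P$.
Let $i'$ be the neighbour of $i$ in $P$. Either the bond $ii'$ is disordered, or
$i'$ is solid and has a disordered horizontal bond in $P$. Different lines give
different pairs. Hence $\Phi(r)\ge1+d\kappa$.

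\medskip\noindent\emph{Part (iv).} The boundary condition is strongly
disordered. So the $k_0$ sites bonded to the plane $0$ lie in different
components of the ordered bonds of the plane $1$ in our column. Each of these
components is a proper subset consisting of solid sites, and contributes at
least $d-1$ to $u$. \qed

\section{Proof of the Main Theorem \ref{main}}

From now on $a$ denotes a quantity $q^{-\zeta}$, where $\zeta>0$ depends only on
$d,\varepsilon,\delta$ and may change from line to line. Until Section
\ref{sharp} we assume $L\le q^{(\kappa-\varepsilon)A}$.

Suppose that a column event $F$ forces $k\ge1$ given cubes to be frustrated, and
is covered by at most $k^2$ events from Theorem \ref{col}(b),(c), each with
exponent at least $\alpha$. Take the geometric mean of the resulting bound and
the bound (a), with weights $1-\varepsilon/10$ and $\varepsilon/10$. We obtain
\begin{equation}\label{both}
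\|F\|\le q^{-\alpha+\varepsilon/4}a^k .
\end{equation}
We also use that at most $C^n$ connected sets of $n$ cubes contain a given cube.

\subsection{Uniqueness}

Orient the plaquettes of $\Sigma$ from $\varphi=0$ to $\varphi=1$. Each component
of $\Sigma$ is a cycle. Its \emph{flux}, the signed number of its horizontal
plaquettes in a column, is therefore the same for all columns. The fluxes add up
to $1$, so $B\ne\emptyset$.

A \emph{cluster} is a component of the set of frustrated cubes. Its faces in
$\Sigma$ form a union of components of $\Sigma$, so it too has a flux. In each
column this equals the number of its rising runs minus the number of its other
mixed runs. Call a cluster \emph{doubled} if in every column it has two mixed
runs, or a run with two disordered neighbours. Let $X$ be the number of doubled
clusters plus the number of pairs of clusters with positive flux.

If $X=0$, exactly one cluster $I$ has positive flux. That flux is $1$, so all
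other clusters have flux $0$. None of them has a horizontal plaquette of
$\Sigma$ in every column, since it would then be doubled. Thus $B$ consists of
faces of $I$.

To estimate the mean of $X$, sum \eqref{chess} and \eqref{both} over the possible
clusters. Each of them meets all $A$ columns. Separating those which reach below
the layer $N$, we get
\begin{align}
\mu(X)\le{}&(L+1)A\,q^{(-\kappa+\varepsilon/4)A}
+NA\,q^{(-\kappa/2+\varepsilon/4)A}\notag\\
&+(L+1)^2A^2q^{(-2\kappa+\varepsilon/4)A}
+(L+1)NA^2q^{(-\kappa+\varepsilon/4)A}\le q^{-\varepsilon A/2}.\label{X}
\end{align}

\subsection{Localizing the interface}

Put $W=120dmA$. Let $\mathcal G$ be the event that, for every vertical segment
of $3W$ cubes, the clusters meeting it have fewer than $W/3$ cubes in total.
These clusters and the segment form a connected set. By Theorem \ref{col}(a),
\begin{equation}\label{G}
\mu(\mathcal G^c)\le(L+3W)A\sum_{n\ge W/3}C^nq^{A-n/(4dm)}\le q^{-2A}.
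\end{equation}

Divide the layers into windows $V_j=[jW,(j+1)W)$. For $0\le j\le L/W$, let $E_j$
be the event that, \emph{in every column}, more than half of the cubes of
$V_{j-2}$ have $\varphi=0$ and more than half of the cubes of $V_{j+2}$ have
$\varphi=1$.

\begin{lemma}\label{loc}
On $\mathcal G\cap\{X=0\}$, if $I$ meets $V_j$, then $E_j$ occurs and $I$ lies in
$V_{j-1}\cup V_j\cup V_{j+1}$. Moreover, $\sum_j\mu(E_j)\le6$.
\end{lemma}

\begin{proof}
Assume $\mathcal G$, so that every cluster has fewer than $W/3$ cubes. Fix a
column $c$. Call $z$ clear if every cluster meeting $c$ lies entirely below or
entirely above the layer $z$. More than two thirds of each window is clear. At a
clear $z$, $\varphi(c,z)$ is the total flux of the clusters below $z$. This
proves the first assertion.

On $\mathcal G\cap E_j$ there is a clear $z\in V_{j-2}$ with $\varphi=0$ and a
clear $z'\in V_{j+2}$ with $\varphi=1$. A cluster of positive flux lies between
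them. There are at most $1+X$ such clusters, and each serves at most five values
of $j$. Now use \eqref{X} and \eqref{G}.
\end{proof}

Call $j\ge3$ \emph{relevant} if $\mu(E_j)\ge q^{-(\kappa-\varepsilon/2)A}$, and
call $j\le2$ relevant if $\mu(E_j)\ge q^{-\varepsilon A/2}$. The other $E_j$ have
total probability at most $4q^{-\varepsilon A/2}$.

Fix a relevant $j$, put $\mu_j=\mu(\cdot\mid E_j)$, and consider only the $5W$
layers of $V_{j-2},\dots,V_{j+2}$. For $j\ge3$ they lie above the layer $N$. We
have $E_j=E^\T$ for a column event $E$. Applying \eqref{chess} with $E$ in all
the remaining columns gives
\[
\mu_j\Big(\bigcap_cF_c\Big)\le\prod_c\frac{\|F_c\|}{\mu(E_j)^{1/A}} .
\]
The factor $q^{-\alpha+\varepsilon/4}$ in \eqref{both} compensates for the
denominator. A vertical plaquette of $\Sigma$ is a face of a cube in a costly
run, on one of its two sides. Hence, for any $n$ vertical plaquettes,
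\begin{equation}\label{P}
\mu_j\{\text{all of them belong to }\Sigma\}\le a^n .
\end{equation}
Two horizontal plaquettes of $\Sigma$ in one column are faces of two mixed runs,
unless one of them is a face of a costly run. Hence, for any two planes and any
$n$ columns,
\begin{equation}\label{P2}
\mu_j\{\text{each column has plaquettes of $\Sigma$ in both planes}\}\le a^n .
\end{equation}

\subsection{Dense sets}

This subsection is deterministic. It concerns an interval of layers, either in
$\T\times\Z$ or in $\Z^d$. Let $K$ be a large constant depending only on $d$. A
connected set of $n<\infty$ cubes in these layers is \emph{dense} if at least
$n/K$ of their faces are vertical plaquettes of $\Sigma$. A cube is
\emph{marred} if it lies in a dense set. A component of $\Sigma$ is
\emph{large} if it lies in the interior of these layers and meets every column
(on the torus) or is infinite (in $\Z^d$).

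\begin{lemma}\label{geo}
On the torus, assume that every dense set has fewer than $\sqrt N$ cubes. In
$\Z^d$, assume that every cube lies in only finitely many dense sets.
\begin{itemize}
\item[(i)] Each layer has a label, $0$ or $1$, which equals $\varphi$ on all its
unmarred cubes.
\item[(ii)] Suppose that the label changes exactly once, at the plane $H$. Then
there is a connected set $O$ of columns, infinite in the case of $\Z^d$, which
contains every $c$ with $(c,H)$ unmarred. The plaquettes of $O$ in the plane $H$
belong to $\Sigma$, and every large component meets the columns of $O$ in
exactly these plaquettes.
\item[(iii)] If, moreover, a large component meets $c$ at distance at least
$r\ge1$ from the plane $H$, then $(c,H)$ lies in a dense set of at least $r$
cubes.
\end{itemize}
\end{lemma}

\begin{proof}
Call a set small if it is bounded (in $\Z^d$) or has diameter at most
$C\sqrt N$ (on the torus). A \emph{contour} is a component of the vertical
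plaquettes of $\Sigma$ in one layer. The cubes along a finite connected part of
a contour form a dense set, so contours are small. Each is therefore the lateral
boundary of a small connected set of cubes, its \emph{island}, whose diameter is
at most the size of the contour. Adding a path to the contour shows that each
cube of an island is marred, and lies in finitely many islands. The sum of
$\varphi$ and the number of islands containing a cube is constant modulo $2$ in
the layer. This constant is the label, which proves (i).

Suppose that a component of the union of all islands has two points at distance
$D$. From any point of it there starts a chain of distinct touching islands
whose contours have total size $n\ge D/2$. Join successive contours by shortest
paths. We get a connected set of at most $Cn$ cubes which carries these $n$
plaquettes and contains the starting point. So all these components are small.
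Those which touch the plane $H$ are called \emph{bumps}.

Off the plane $H$, every plaquette of $\Sigma$ is a face of a cube in an island.
A large component of $\Sigma$ must therefore contain a plaquette of the plane
$H$, and each of its plaquettes off that plane lies in a bump. Adding a path to
the set just constructed proves (iii).

The \emph{shadow} is the set of columns which meet a bump. Two columns at
distance $D$ in one component of the shadow are joined by a chain of shadows of
distinct bumps. Distinct bumps have distinct contours. Joining the sets
constructed for these bumps gives a connected set with $n\ge D/C$ vertical
plaquettes of $\Sigma$ and at most $Cn$ cubes. It remains dense when we add a
path to $(c,H)$, for any $c$ within distance $D$ of the first column.

Hence the components of the shadow are small, each column is surrounded by
finitely many of them, and $(c,H)$ is marred whenever $c$ lies in one or is
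surrounded by one. Fill in the holes of the outermost components. The resulting
sets are small and do not touch. As $d-1\ge2$, the remaining columns form a
connected set $O$.

Columns of $O$ meet no bump. So their plaquettes in the plane $H$ belong to
$\Sigma$, and a large component can meet these columns only in that plane. It
does meet them, since the filled components are small. It therefore contains all
these plaquettes, which proves (ii).
\end{proof}

\subsection{Rigidity and long-range order}

We return to $\mu_j$. Summing \eqref{P} over connected sets, we find a fixed
$a_1=q^{-\zeta_1}$ with two properties. A given cube lies in a dense set of at
least $n$ cubes with probability at most $a_1^n$. Any $k$ cubes at mutual
distances greater than $2\sqrt N$ all lie in dense sets of fewer than $\sqrt N$
cubes with probability at most $a_1^k$. We exclude three events in turn, each of
$\mu_j$-probability at most $a/N$.

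\emph{1. Some dense set has at least $\sqrt N$ cubes.} The probability is at
most $5WAa_1^{\sqrt N}$. Outside this event Lemma \ref{geo} applies.

\emph{2. Some layer has more than $\xi A$ marred cubes, where
$\xi=a_1^{1/(8d)}$.} Put $k=\lceil\xi N/50\rceil$. At most
$(5\sqrt N)^{d-1}\le25A/N$ columns lie within distance $2\sqrt N$ of a given one.
Such a layer therefore contains at least $(\xi A/2)^k$ ordered $k$-tuples of
marred cubes at mutual distances greater than $2\sqrt N$. By Markov's inequality
the probability is at most
\[
5W(2a_1/\xi)^k\le CN^{d-1}a_1^{k/2}.
\]
If $N\le\xi^{-2}$, then $N^d\le a_1^{-1/4}$. Otherwise $k\ge\sqrt N/50$. In both
cases the bound is at most $Ca_1^{1/4}/N$.

\emph{3. The label changes at two planes.} Outside the first two events, at
least $A/2$ columns then have plaquettes of $\Sigma$ in both planes. By
\eqref{P2} the probability is at most $(5W)^22^Aa^{A/2}$.

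Outside these events the label of a layer is the majority value of $\varphi$ in
it. By the definition of $E_j$ both labels occur, so the label changes exactly
once. If also $\mathcal G$ holds, $X=0$ and $I$ meets $V_j$, then every component
of $B$ is large. Lemma \ref{geo}(ii) gives $|R|\ge(1-\xi)A$. Summing over $j$
with Lemma \ref{loc}, we obtain
\[
\mu\{|R|<(1-\xi)A\}\le q^{-2A}+5q^{-\varepsilon A/2}+18a/N .
\]
This proves rigidity.

When $|R|>A/2$, the set $R$ is unique. The reflections act transitively on the
columns, so every column has the same probability of belonging to such an $R$.
This probability is at least $(1-a)(1-a/N)$. Since $h$ is constant on $R$,
long-range order follows.

\subsection{Sharpness}\label{sharp}

Let $\beta=(1-\varepsilon)\beta_0$. A \emph{sheet} is a layer of frustrated
cubes between two layers of disordered cubes. Both its faces belong to $B$, and
also to the interface of \cite{SV}. It is thus enough to find a sheet.

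Fix a multiple $M$ of $4$, large in terms of $d$ and $\varepsilon$. We may assume
$\delta\le1/M$ and $N\ge M$. Consider $M$ consecutive planes, and condition on
all other spins. The conditional partition function is at least $1$. Let
$\omega$ be the set of ordered bonds touching these planes, and $r$ the size of
a spanning forest of $\omega$ with the outside wired. The bonds of $\omega$ in
one direction form a forest once one bond is deleted from each line. So
$|\omega|\le dr+CA$. By (W1), the probability of $\omega$ is at most
\[
e^{\beta|\omega|}q^{-r+C\delta MA}\le q^{-\varepsilon r+CA}.
\]
There are at most $2^{CMA}\le q^A$ sets $\omega$. Hence
$|\omega|\le CA/\varepsilon$ with probability at least $1/2$.

Divide the planes into blocks of four. If $M$ is large, there is a block which,
with probability at least $2/M$, is touched by at most $\varepsilon A/4$ ordered
bonds. Given the spins outside this block, such configurations of the block have
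total weight at most $q^{(\varepsilon/(4d)+C\delta)A}$.

Compare them with the following configurations. On the $A/m$ vertical bonds
between the two middle planes which lie over the sites with even coordinates,
the two spins are within $\varrho$-distance $\delta$. All other bonds touching
the block are disordered. This creates a sheet. Choose the pairs and the single
spins one after another. By (W1), the requirement of disorder removes at most a
fraction $4dq^{-1+\delta}\le1/2$ at each step. By (W2), the total weight is at
least
\[
2^{-4A}\big(q^{-1-\delta}e^{\beta(1-\delta)}\big)^{A/m}
\ge q^{-(\kappa+\varepsilon/(dm)+C\delta)A}.
\]
So the $M$ planes contain a sheet with conditional probability at least
$q^{-(\kappa+\varepsilon/2)A}$, whatever the other spins are. The box contains
$\lfloor L/M\rfloor$ disjoint groups of $M$ planes. If
$L\ge q^{(\kappa+\varepsilon)A}$, the probability of having no sheet is at most
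$\exp(-q^{\varepsilon A/2}/(2M))\le a/N$. \qed

\section{Dobrushin states: Proof of Theorem \ref{dob}}

We take $\varepsilon=\kappa/10$. All limits of measures below are along
subsequences. The marginals on a finite set have uniformly bounded densities, so
convergence holds for all local events.

\subsection{Translation-invariant states}

Let $|\beta/\beta_0-1|\le\sqrt\delta$. Consider a translation-invariant Gibbs
state, and let $\theta$ be its density of ordered bonds. By the variational
principle \cite{G}, the pressure equals $d\beta\langle U\rangle$ minus the
relative entropy per site with respect to $\nu$. This entropy is at least the
mean relative entropy of one spin given a preceding neighbour. By (W1) it is
therefore at least $\theta(1-\delta)\log q-\log2$. The pressure is non-negative,
and by (W2) it is at least $d\beta(1-2\delta)-(1+\delta)\log q$. Thus
\[
\max(0,\beta-\beta_0)\le\beta\langle U\rangle-\beta_0\theta+C\delta\beta_0 .
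\]
Since also $\langle U\rangle\le\theta+\delta$, we obtain
\begin{equation}\label{var}
|\langle U\rangle-\theta|\le C\delta,\qquad
\begin{cases}
\theta\le C\sqrt\delta&\text{if }\beta=(1-\sqrt\delta)\beta_0,\\
\theta\ge1-C\sqrt\delta&\text{if }\beta=(1+\sqrt\delta)\beta_0 .
\end{cases}
\end{equation}

\subsection{A slowly varying temperature}

Take the free boundary condition at the bottom. Give each bond whose lowest
point is on the plane $z$ the inverse temperature
\[
\beta(z)=\beta_0\big(1+\sqrt\delta\,(2z/L-1)\big).
\]
This measure is still reflection positive, and it is invariant under horizontal
translations.

\begin{lemma}\label{graded}
For this measure, Lemma \ref{sum} holds with $\lambda=\beta_0$ for every $J$ of
diameter at most $\sqrt L$. It is not necessary that $L\in J$, or that some
junction be open.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma \ref{glue}. If there is an open junction, insert the
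remaining planes there, with unrestricted spins. If there is none, insert them
at a weld, with spins in the ball around its cap. In that case align the caps
downwards from the roof; the base can be rotated because its boundary condition
is free.

On bonds touching removed or inserted planes, replace $\beta(z)$ by $\beta_0$.
This changes the exponent by at most $C\sqrt\delta\beta_0nA$. The base and the
roof keep their heights. The slabs have total thickness at most $\sqrt L$, and
their bonds move by at most $\sqrt L+n$. So moving them changes $\log Z_0$ by at
most
\[
CA\sqrt L\,(\sqrt L+n)\sqrt\delta\beta_0/L\le C\sqrt\delta\beta_0nA .
\]
At $\beta=\beta_0$, \eqref{low} gives $\Delta=-\beta_0(\Phi-x/2)$ for any $n'$.
Thus Lemma \ref{glue} holds with $\sqrt\delta$ in place of $\delta$, and this is
enough for the proof of Lemma \ref{sum}.
\end{proof}

We draw three consequences. First,
\begin{equation}\label{nonflat}
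\|\text{the cube $j$ lies in a run which is not flat}\|\le a .
\end{equation}
To see this, take $J=\{j\}$ and weld the single junction if possible. If the two
ends have the same type, then $x=0$. Otherwise $x=1$ and the defect contains a
mixed run, which may be the given one. In all cases Lemma \ref{comb}(i),(ii)
gives $\Phi-x/2\ge1/(2m)$.

Second, the proof of Theorem \ref{col}(a), without adding $L$ to $J$, applies to
sets of cubes of diameter at most $\sqrt L$. A flat run has no disordered
vertical plaquette. Combining (a) with \eqref{nonflat}, we get the bound
\eqref{P} for all sets of plaquettes whose heights differ by at most $\sqrt L$.

Third, if $z_1<z_2<z_3\le z_1+\sqrt L$, then
\begin{equation}\label{three}
\|\varphi\text{ increases at the planes $z_1,z_3$ and decreases at }z_2\|\le a .
\end{equation}
By \eqref{nonflat} it is enough to treat the case in which the cubes
$z_1,z_2-1,z_3$ are three flat runs. Let $J$ consist of these cubes. The end of
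the base is disordered, so the standard arrangement has $x\le2$, while
$\Phi\ge3/2$.

\subsection{The thermodynamic limit}

Let $N\to\infty$ with $L$ fixed, and decompose the limit into components which
are ergodic under horizontal translations. Invariant events agree almost surely
with tail events, so the components are Gibbs states on the slab \cite{G}.

Almost every component satisfies \eqref{P}, \eqref{nonflat} and \eqref{three},
as bounds on probabilities; compare \cite{HP}. Indeed, let $F$ be one of these
countably many local events, with bound $b$. By \eqref{chess}, any $k$ distant
horizontal translates of $F$ occur together with probability at most $b^k$. The
spatial frequency of $F$ thus has $k$-th moment at most $b^k$ for every $k$, and
so it is almost surely at most $b$.

In such a component, Lemma \ref{geo}(i) applies to each layer, by \eqref{P} and
the Borel--Cantelli lemma. The label is deterministic by ergodicity, and
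$\varphi(c,z)$ equals it with probability at least $1-a$. By \eqref{three},
\begin{equation}\label{apart}
\text{two changes of the label from $0$ to $1$ are more than $\sqrt L$ apart.}
\end{equation}

Average the slab state, before decomposition, over the shifts which bring one of
its lowest $\lfloor\sqrt L\rfloor$ layers to the origin. As $L\to\infty$, every
limit is a translation-invariant Gibbs state at $(1-\sqrt\delta)\beta_0$. The
same holds at the top, with $(1+\sqrt\delta)\beta_0$. By \eqref{var} and
Markov's inequality, for large $L$ we can choose a component $\mu^L$ in which at
least $3/4$ of the lowest $\lfloor\sqrt L\rfloor$ layers have label $0$, and at
least $3/4$ of the highest ones have label $1$.

Call a maximal interval of constant label long if it has more than $\sqrt L/3$
layers. By \eqref{apart}, the lowest $\lfloor\sqrt L\rfloor$ layers meet at most
two intervals of label $0$, so one of these is long. In the same way there is a
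long interval of label $1$ at the top. Choose a long $0$-interval and a long
$1$-interval above it, with no long interval between them. They are adjacent,
since otherwise the next two intervals would contradict \eqref{apart}. Let $H_L$
be the plane where they meet. It is more than $\sqrt L/3$ away from both
boundaries.

Shift $\mu^L$ so that $H_L$ becomes $0$, and let $L\to\infty$ so that these
measures converge and $\beta(H_L)\to\beta_c$. The gradient of $\beta(z)$ tends
to zero, so the limit $\mu^\infty$ is a Gibbs state on $\Z^d$ at the constant
inverse temperature $\beta_c$. It is invariant under horizontal translations,
and it satisfies \eqref{nonflat}, as well as \eqref{P} for all finite sets.

By \eqref{P}, a label can be computed from $\varphi$ at one cube and the
surrounding contours of size at most $r$, with an error probability which tends
to zero as $r\to\infty$, uniformly in $L$. Hence under $\mu^\infty$ the label is
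almost surely $0$ for $z<0$ and $1$ for $z\ge0$. In particular, the vertical
translates of $\mu^\infty$ are mutually singular.

A given cube lies in a dense set of at least $r$ cubes with probability at most
$a^r$. Lemma \ref{geo}, applied to all layers, now gives assertions 2 and 3, and
assertion 1 for $z\le-1$. Suppose that a cube with $z\ge1$ is not ordered. Then
it lies in a run which is not flat, or it or one of its two vertical neighbours
is disordered. This has probability at most $4a$, which completes assertion 1.

Finally, average $\mu^\infty$ over long upward and long downward shifts. We get
translation-invariant Gibbs states at $\beta_c$ with $\theta\le a$ and with
$\theta\ge1-a$. By \eqref{var} they have $\langle U\rangle<1/4$ and
$\langle U\rangle>3/4$. The pressure is convex in $\beta$ and
$d\langle U\rangle$ is a subgradient of it, so this can happen at only one
inverse temperature. \qed

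\section{Conclusions}

Reflection positivity in vertical planes is enough to prove rigidity of the
order--disorder interface for narrow-well models with continuous symmetry, and
to construct their Dobrushin states. In finite boxes it gives rigidity at all
temperatures up to the height $q^{(\kappa+o(1))N^{d-1}}$, beyond which sheets of
frustrated cubes appear in the disordered phase.

Our Dobrushin states are subsequential limits of states with a slowly varying
temperature. We do not know whether they can also be obtained at constant
temperature, in cubes with order--disorder boundary conditions on the lateral
faces.

\end{document}
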